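\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ball}{ball}

\begin{document}

\begin{center}
{\Large\bf On the prime ideals of limit algebras and of\\[3pt]
operator algebras with a diagonal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.2in}

\begin{abstract}
Every closed prime ideal of a regular limit algebra is shown to be primitive,
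and the same is proved for every closed subalgebra of a separable nuclear
C*-algebra which contains a C*-diagonal. The irreducible representations act
on Hilbert space and are obtained as limits of compressions. The method also
determines the Jacobson radical and applies to semicrossed products of
noncommutative C*-algebras.
\end{abstract}
\vspace{.2in}

A primitive ideal of a Banach algebra is closed and prime, and Dixmier
\cite{dix} proved the converse for separable C*-algebras. The converse fails for
the disc algebra, but one may hope to recover it for non-self-adjoint algebras
which have a large diagonal. The basic examples are the regular limit algebras,
that is, the limits of systems
\[
A_1\longrightarrow A_2\longrightarrow A_3\longrightarrow\cdots
\]
of digraph algebras whose embeddings are star-extendible and take matrix units
to sums of matrix units. Following work of Orr and Peters \cite{op} and Hudson
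\cite{hud}, Davidson and Katsoulis \cite{dk} proved that a closed prime ideal of
such an algebra is primitive in two cases: when each $A_k$ is a direct sum of
nest algebras, and when the ideal is zero. In the first case they showed that
the quotient has a primitive AF C*-envelope and found the representation there.
Their results leave open the case of a general closed prime ideal, even in a
triangular AF algebra.

We settle this problem and show that approximate finiteness is not needed.
{\em If $D$ is a C*-diagonal in a separable nuclear C*-algebra $C$, and $A$ is any
closed algebra with $D\subseteq A\subseteq C$, then every closed prime ideal of
$A$ is primitive} (Theorem \ref{main}). The ideal is in fact the kernel of a
completely contractive representation which carries the unit ball of $A$ onto a
strongly dense subset of the unit ball of $B(H)$. The same holds for algebras
between a separable C*-algebra and its crossed product by a countable amenable
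group acting freely on the spectrum. We also identify the Jacobson radical of all
these algebras. Semisimplicity and the radical were previously treated by Muhly
\cite{muh} for analytic crossed products, by Donsig \cite{don} for triangular AF
algebras, by Mastrangelo, Muhly and Solel \cite{mms} for triangular groupoid
algebras, and by Donsig, Katavolos and Manoussos \cite{dkm} for semicrossed
products of abelian C*-algebras.

In general the representation cannot come from a faithful representation of the
C*-envelope of the quotient (Example \ref{ex}). We use instead the idea of Laurie
and Power \cite{lp} that a direct system whose maps are sums of compressions can
be controlled by following the compression projections and telescoping until they
stabilise. They start from such a system and compute its C*-envelope. Here we
start from a prime ideal and build a system of compressions, to intervals of a
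digraph, in which each interval contains many approximate copies of the preceding
stage. Three other ideas are borrowed. Representations on intervals appear in
\cite{dhhls}, the formation of long words by repeated doubling is as in
\cite{don}, and the use of a nearly shift invariant vector on a chain of copies
goes back to \cite{op} and \cite{dk}.

The first section deals with limits of compressions of an arbitrary separable
operator algebra. The second constructs the intervals, proves the main theorem
and gives applications and an example.

\section*{1. Limits of compressions}

Ideals are two-sided. A proper ideal $J$ of $A$ is {\em prime} if $aAb\subseteq J$
implies that $a\in J$ or $b\in J$, and {\em semiprime} if this holds when $a=b$. It
is {\em primitive} if it is the kernel of an algebraically irreducible
representation. In this section $A$ is a separable operator algebra, not
necessarily unital, and $\ball(A)$ is its closed unit ball.

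\begin{definition}
A representation $\pi$ of $A$ on a nonzero Hilbert space $H$ is {\em strongly
dense} if it is completely contractive and $\pi(\ball(A))$ is dense in
$\ball(B(H))$ in the strong operator topology.
\end{definition}

By convexity it is enough to have density in the weak operator topology.

\begin{lemma}\label{trans}
A strongly dense representation is algebraically irreducible.
\end{lemma}

\begin{proof}
This is Kadison's iteration. Given unit vectors $\xi,\eta$, choose
$c_0,c_1,\dots$ in $A$ successively, with $\|c_k\|\le 2^{-k}$ and
$\|\eta-\pi(c_0+\dots+c_k)\xi\|\le 2^{-k-1}$. Then $\pi(\sum c_k)\xi=\eta$.
\end{proof}

Let $\cR$ be a nonempty family of completely contractive representations of $A$
on nonzero Hilbert spaces. An {\em $\cR$-compression} is a map
\[
\theta:A\to M_r,\qquad \theta(a)=V^*\rho(a)V,
\]
where $\rho\in\cR$ and $V$ is an isometry of $\IC^r$ into the space of $\rho$. We
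also call $\theta$ a compression of $\rho$. It need not be multiplicative. The
linear maps from $A$ to $M_r$ are given the topology of pointwise convergence.

\begin{definition}
The family $\cR$ is {\em ample} if, for every open set $\cu$ of maps $A\to M_r$
which contains an $\cR$-compression, every contraction $T\in M_r$ and every
$\eps>0$, there are an $\cR$-compression $\theta\in\cu$ and $c\in\ball(A)$ with
$\|\theta(c)-T\|<\eps$.

The family is {\em directed} if, whenever two open sets, possibly for different
values of $r$, each contain an $\cR$-compression, some single member of $\cR$ has
a compression in each of them.
\end{definition}

The next proof is an approximate form of telescoping. Each stage is, up to a
summable error, a corner of all the later ones. Write
$\|a\|_\cR=\sup_{\rho\in\cR}\|\rho(a)\|$.

\begin{theorem}\label{limit}
Let $\cR$ be ample.
\begin{enumerate}
\item[(i)] If $\|a_0\|_\cR>0$ then there is a strongly dense representation $\pi$
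with $\pi(a_0)\ne0$ and $\|\pi(a)\|\le\|a\|_\cR$ for all $a$.
\item[(ii)] If $\cR$ is also directed then there is a strongly dense representation
$\pi$ with $\|\pi(a)\|=\|a\|_\cR$ for all $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a_1,a_2,\dots$ be a dense sequence in $\ball(A)$ in which each term occurs
infinitely often. For (i) assume that $\|a_0\|\le1$, put $F_1=\{a_0\}$, and choose an
$\cR$-compression $\theta_1$ and a number $\delta$ with
$0<\delta<\|\theta_1(a_0)\|$. For (ii) take any $\theta_1$, with $F_1$ empty and
$\delta=1$. Put $\eps_k=2^{-k}\delta$.

We construct $\cR$-compressions $\theta_k:A\to M_{r_k}$, with
$r_1\le r_2\le\cdots$, and increasing finite sets $F_k\subseteq\ball(A)$, such that
$F_{k+1}$ contains $a_i$ and $a_ia_j$ for $1\le i,j\le k$. Writing $P_k$ for the
projection onto the first $r_k$ coordinates, we require that
\begin{enumerate}
\item[(a)] $\|P_k\theta_{k+1}(a)P_k-\theta_k(a)\|<\eps_k$ for $a\in F_k$;
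\item[(b)] every contraction in $M_{r_k}$ is within $\eps_k$ of
$P_k\theta_{k+1}(c)P_k$ for some $c\in F_{k+1}$;
\item[(c)] $\theta_{k+1}(a_ia_j)P_k=\theta_{k+1}(a_i)\theta_{k+1}(a_j)P_k$ for
$1\le i,j\le k$;
\item[(d)] in case (ii), $\|\theta_{k+1}(a_k)\|>\|a_k\|_\cR-\eps_k$.
\end{enumerate}

Suppose that $\theta_k$ and $F_k$ are given. Let $T_1,\dots,T_s$ be an
$\eps_k/2$-net in $\ball(M_{r_k})$. Apply ampleness $s$ times, shrinking the open set
each time. This gives $c_1,\dots,c_s\in\ball(A)$ such that the open set $\cu$ of maps
$\theta$ satisfying
\[
\|\theta(a)-\theta_k(a)\|<\eps_k\quad(a\in F_k),\qquad
\|\theta(c_j)-T_j\|<\eps_k/2\quad(1\le j\le s)
\]
contains an $\cR$-compression $V^*\rho(\cdot)V$. In case (ii) directedness lets us
choose $\rho$ so that it also has a compression $W^*\rho(\cdot)W$ with
$\|W^*\rho(a_k)W\|>\|a_k\|_\cR-\eps_k$. Extend $V$ to an isometry on some
$\IC^{r_{k+1}}$ whose range contains the ranges of $\rho(a_1)V,\dots,\rho(a_k)V$ and,
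in case (ii), that of $W$. Let $\theta_{k+1}$ be the resulting compression of $\rho$,
and include the $c_j$ in $F_{k+1}$. Then (a)--(d) hold.

Let $H$ be the completion of $\bigcup_k\IC^{r_k}$ and regard each $\theta_k(a)$ as an
operator on $H$. By (a), $\theta_k(a)$ converges in the weak operator topology for
$a\in\bigcup F_k$, and hence for all $a\in A$. The limit $\pi$ is linear and completely
contractive, $\|\pi(a)\|\le\|a\|_\cR$, and
\begin{equation}\label{corner}
\|P_k\pi(a)P_k-\theta_k(a)\|\le2\eps_k\qquad(a\in F_k).
\end{equation}
From (c) and (\ref{corner}), for $i,j\le k$,
\[
\|P_k\pi(a_ia_j)P_k-P_k\pi(a_i)P_{k+1}\pi(a_j)P_k\|\le6\eps_{k+1}.
\]
Since $P_k\to I$ strongly, $\pi$ is multiplicative. If $T\in\ball(B(H))$ then (b) and
(\ref{corner}) give, for each $k$, an element $c\in\ball(A)$ with
$\|P_k(\pi(c)-T)P_k\|\le2\eps_k$. Thus $\pi$ is strongly dense.

In case (i), $\pi(a_0)\neq0$ by (\ref{corner}) with $k=1$. In case (ii),
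$\|\pi(a_k)\|\ge\|a_k\|_\cR-2\eps_k$ for all $k$, and the equality of norms follows
from the choice of the sequence $(a_k)$.
\end{proof}

\section*{2. Prime ideals of regular subalgebras}

Let $C$ be a separable C*-algebra and let $D$ be a C*-subalgebra, not necessarily
abelian, which contains an approximate identity for $C$. A {\em normaliser} is an
element $n\in C$ with $nDn^*\cup n^*Dn\subseteq D$. The normalisers form a
self-adjoint semigroup containing $D$, and $n^*n\in D$ for each of them. We assume
throughout that they span a dense subspace of $C$.

\begin{definition}
A {\em regular subalgebra} is the closed linear span $A$ of a multiplicative
semigroup $\cn$ of normalisers with $D\subseteq\cn$.
\end{definition}

We first attach a digraph to $A$. For a closed subspace $M$ of $C$ identify $M^{**}$
with the weak* closure of $M$ in $C^{**}$. By a {\em point} we mean a minimal
projection of $C^{**}$ which lies in $D^{**}$. If $p\in D^{**}$ is the support of a
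pure state of $D$, then the state extensions to $C$ correspond to the normal states
of $pC^{**}p$. So the points are the supports of those pure states of $D$ which
extend uniquely.

If $p$ is a point and $n$ is a normaliser, then $npn^*$ is a scalar multiple of a
point. Hence the supremum $z\in D^{**}$ of all the points satisfies $(1-z)nz=0$ for
every normaliser $n$, and so $z$ is central in $C^{**}$. We identify the atomic
algebra $zC^{**}$ with a direct sum $\bigoplus B(H_\lambda)$ acting on
$\ch=\bigoplus H_\lambda$, and let $a\in C$ act on $\ch$ as $za$. The rank one
projections of the von Neumann algebra $zD^{**}$ have supremum $I$. It follows that
there is an orthogonal decomposition with
\[
\ch=\bigoplus_{x\in X}\ch_x,\qquad zD^{**}=\bigoplus_{x\in X}B(\ch_x).
\]
The spaces $\ch_x$ carry inequivalent irreducible representations of $D$, and the
points are the projections onto their unit vectors. Let $E_x$ be the projection onto
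$\ch_x$.

A normaliser $n$ takes each vector of $\ch_x$ into one of the summands, and by
linearity it takes all of $\ch_x$ into a single summand $\ch_y$. If $nE_x\ne0$ we
write $y=n\cdot x$. For an operator or a set of operators $M$ put
\[
\supp M=\{(y,x)\in X\times X: E_yME_x\neq0\}.
\]

\begin{lemma}\label{gold}
Let $M\subseteq C$ be a closed $D$-bimodule and let $S\in B(\ch)$ satisfy
$\supp S\subseteq\supp M$. Then $S\in M^{**}$. If $\|S\|\le1$ then $S$ is a weak operator
limit on $\ch$ of elements of $\ball(M)$.
\end{lemma}

\begin{proof}
The space $M^{**}$ is a weak* closed $D^{**}$-bimodule. If $(y,x)\in\supp M$ it
therefore contains every rank one operator from $\ch_x$ to $\ch_y$, and hence all of
$E_yB(\ch)E_x$. So it contains the compressions of $S$ to finite sums of the spaces
$\ch_x$, and their weak* limit $S$. The last assertion follows from Goldstine's theorem.
\end{proof}

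From now on $A$ is a regular subalgebra, with semigroup $\cn$, and $J$ is a proper closed
ideal of $A$. Write $x\preceq y$ if $(y,x)\in\supp A$. Since $A^{**}$ is an algebra
containing $D^{**}$, and $J^{**}$ is an ideal in it, Lemma \ref{gold} shows that
$\preceq$ is reflexive and transitive and that
\begin{equation}\label{ideal}
x\preceq x',\quad (y',x')\in\supp J,\quad y'\preceq y
\quad\Longrightarrow\quad (y,x)\in\supp J.
\end{equation}

\begin{definition}
For $x\preceq y$ let $[x,y]=\{t:x\preceq t\preceq y\}$, let
$\ch[x,y]=\bigoplus_{t\in[x,y]}\ch_t$, and let $\rho_{x,y}$ be the compression of $A$ to
$\ch[x,y]$. Put
\[
\cR_J=\{\rho_{x,y}:x\preceq y,\ (y,x)\notin\supp J\}.
\]
The ideal $J$ is {\em spectral} if it contains every $a\in A$ with
$\supp a\subseteq\supp J$.
\end{definition}

\begin{lemma}\label{interval}
Each member of $\cR_J$ is a completely contractive representation which annihilates
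$J$. If $J$ is spectral then it is the intersection of their kernels.
\end{lemma}

\begin{proof}
For $a,b\in A$ and $s,t\in[x,y]$, the nonzero terms of
$E_tabE_s=\sum_uE_taE_ubE_s$ have $s\preceq u\preceq t$, and so $u\in[x,y]$. Thus
$\rho_{x,y}$ is multiplicative. If $(y,x)\notin\supp J$ then it annihilates $J$, by
(\ref{ideal}). Finally, an element of all the kernels has its support in $\supp J$.
\end{proof}

We wish to apply Theorem \ref{limit} to $\cR_J$. The following lemma is a form of the
excision of pure states \cite{aap}. We write $\omega_\zeta$ for the state of $C$ given
by a unit vector $\zeta$.

\begin{lemma}\label{peak}
Let $\xi\in\ch_x$ be a unit vector and let $O$ be a weak* neighbourhood of $\omega_\xi$.
There is a positive $d\in D$ with $d\xi=\xi$ such that, in any representation of $C$,
every unit vector $\zeta$ in the range of $d$ has $\omega_\zeta\in O$.
\end{lemma}

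\begin{proof}
Let $\sigma$ be the pure state $\omega_\xi|_D$ and let $L$ be its left kernel, so that
$\ker\sigma=L+L^*$. Choose a strictly positive contraction $k$ of the separable algebra
$L\cap L^*$, and a positive contraction $e\in D$ with $e\xi=\xi$. Put
$h=e^{1/2}(1-k)e^{1/2}$. Then $h\xi=\xi$. A state of $D$ with value $1$ at $h$ has value
$1$ at $e$ and $0$ at $k$, so it vanishes on $L+L^*$ and equals $\sigma$.

Since $\sigma$ extends uniquely, $\omega_\xi$ is the only positive contractive functional
on $C$ with value $1$ at $h$. By weak* compactness there is $0<\delta<1$ such that every
state $\phi$ with $\phi(h)\ge1-\delta$ lies in $O$. Take
$d=\delta^{-1}(h-(1-\delta))_+$.
\end{proof}

The next lemma attaches to a compression an element $v\notin J$ such that every interval
crossed by $v$ contains an approximate copy of that compression. It will be important
that part (ii) applies also to linear combinations of vectors from different summands.

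\begin{lemma}\label{copy}
Let $\cu$ be an open set of maps $A\to M_r$ which contains an $\cR_J$-compression, and let
$\eps>0$. There are $w\in\cn$ and $d\in D$, with $v=wd\notin J$, and a linear map
$\zeta\mapsto W_\zeta$ from $\ch$ to $B(\IC^r,\ch)$, such that
\begin{enumerate}
\item[(i)] if $vE_x\ne0$ and $\zeta\in d\ch_x$, then the range of $W_\zeta$ lies in
$\ch[x,v\cdot x]$;
\item[(ii)] for each unit vector $\zeta\in d\ch$ there is an isometry $V_\zeta$, with the
same range as $W_\zeta$, such that $\|V_\zeta-W_\zeta\|<\eps$ and the map
$a\mapsto V_\zeta^*aV_\zeta$ belongs to $\cu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the given compression be $a\mapsto V^*aV$, where $V:\IC^r\to\ch[x_0,y_0]$ and
$(y_0,x_0)\notin\supp J$. After a small perturbation of $V$ its range lies in the span of
finitely many orthonormal vectors $e_i\in\ch_{t_i}$, with $t_i\in[x_0,y_0]$. Fix unit
vectors $\xi\in\ch_{x_0}$ and $\eta\in\ch_{y_0}$.

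Since $x_0\preceq t_i$, some $n\in\cn$ has $n\cdot x_0=t_i$. By Kadison's transitivity
theorem $D$ acts transitively on each summand, so on multiplying $n$ on both sides by
elements of $D$ we obtain $n_i\in\cn$ with $n_i\xi=e_i$. In the same way there is
$m_i\in\cn$ with $m_ie_i=\eta$. Put $w=m_1n_1$ and
\[
W_\zeta\beta=\sum_i\ip{V\beta}{e_i}\,n_i\zeta\qquad(\beta\in\IC^r).
\]
Then $W_\xi=V$, and $\ip{m_in_i\xi}{w\xi}=1$ for each $i$.

For a unit vector $\zeta$ the entries of $W_\zeta^*W_\zeta$ and $W_\zeta^*aW_\zeta$, and the
numbers $\ip{m_in_i\zeta}{w\zeta}$, are values of $\omega_\zeta$ at elements of $C$ which do
not depend on $\zeta$. So there is a neighbourhood $O$ of $\omega_\xi$ with the following
properties. If $\omega_\zeta\in O$ then $W_\zeta^*W_\zeta$ is invertible, the isometry
$V_\zeta=W_\zeta(W_\zeta^*W_\zeta)^{-1/2}$ is as described in (ii), and
\begin{equation}\label{link}
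\ip{m_in_i\zeta}{w\zeta}\ne0\quad\text{for all }i.
\end{equation}
Let $d$ be given by Lemma \ref{peak}. Then (ii) holds. Also $v\xi=\eta$, and so
$v\notin J$.

For (i) we may assume that $\zeta\in d\ch_x\subseteq\ch_x$ is a unit vector. By
(\ref{link}), $n_i\zeta$ is a nonzero vector of some $\ch_t$, and $x\preceq t$. Since
$w\zeta\in v\ch_x\subseteq\ch_{v\cdot x}$, (\ref{link}) also shows that
$t\preceq v\cdot x$.
\end{proof}

Consider the following two conditions on $J$.
\begin{enumerate}
\item[(S)] $v\cn v\not\subseteq J$ for all $v\in\cn\setminus J$.
\item[(P)] $v_2\cn v_1\not\subseteq J$ for all $v_1,v_2\in\cn\setminus J$.
\end{enumerate}
Since $J$ is closed and $\cn$ has dense span, (S) holds if $J$ is semiprime and (P) holds
if $J$ is prime.

\begin{proposition}\label{tower}
Let $J$ be spectral. If {\rm(S)} holds then $\cR_J$ is ample. If {\rm(P)} holds then
$\cR_J$ is ample and directed.
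\end{proposition}

\begin{proof}
Assume (S). Let $\cu$, $T$ and $\eps$ be as in the definition of ampleness, apply
Lemma \ref{copy}, and fix an integer $m>1/\eps$. By (S), any $u\in\cn\setminus J$ can be
doubled to an element $ubu\in\cn\setminus J$. Starting from $v$ we obtain in this way
\[
u=v\,b_{N-1}\,v\cdots v\,b_1\,v\notin J,\qquad b_j\in\cn,\quad N\ge2m.
\]
Since $J$ is spectral there is $(y,x)\in\supp u\setminus\supp J$. Put $x_1=x$,
$y_j=v\cdot x_j$ and $x_{j+1}=b_j\cdot y_j$. Then
\[
x=x_1\preceq y_1\preceq x_2\preceq y_2\preceq\dots\preceq x_N\preceq y_N=y,
\]
and $\rho_{x,y}\in\cR_J$. As $vE_{x_j}\ne0$, we can choose unit vectors
$\zeta_j\in d\ch_{x_j}$. The isometry $V_j=V_{\zeta_j}$ has range in $\ch[x_j,y_j]$.

We claim that there are a unit vector $\zeta\in d\ch$, with $V_\zeta$ mapping into
$\ch[x,y]$, and a contraction $S$ with $\supp S\subseteq\supp A$, such that
\begin{equation}\label{shift}
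\|V_\zeta^*SV_\zeta-T\|<5\eps.
\end{equation}

If $y_j\preceq x_j$ for some $j$, then any two vertices of $[x_j,y_j]$ are related in both
directions, and we take $\zeta=\zeta_j$ and $S=V_jTV_j^*$.

Otherwise the intervals $[x_j,y_j]$ with $j$ odd are disjoint. Indeed a vertex $t$ common
to the $i$th and the $l$th, where $l\ge i+2$, would give
$y_{i+1}\preceq x_l\preceq t\preceq y_i\preceq x_{i+1}$. Put
\[
\zeta=\frac1{\sqrt m}\sum_{j=1}^m\zeta_{2j-1},\qquad
V'=\frac1{\sqrt m}\sum_{j=1}^mV_{2j-1},\qquad
S=\sum_{j=1}^{m-1}V_{2j+1}TV_{2j-1}^*.
\]
By disjointness $\zeta$ is a unit vector in $d\ch$, $V'$ is an isometry, $S$ is a
contraction, and
\[
V'^*SV'=(1-1/m)\,T.
\]
Every vertex of one interval precedes every vertex of the later ones, and so
$\supp S\subseteq\supp A$. By linearity $W_\zeta$, and hence $V_\zeta$, maps into $\ch[x,y]$.
Moreover $\sqrt m\,(W_\zeta-V')$ is the sum of the $m$ operators
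$W_{\zeta_{2j-1}}-V_{2j-1}$, which have orthogonal ranges and norms less than $\eps$. Thus
$\|W_\zeta-V'\|<\eps$ and $\|V_\zeta-V'\|<2\eps$. This gives (\ref{shift}) and proves the
claim.

By Lemma \ref{gold} we may replace $S$ in (\ref{shift}) by an element of $\ball(A)$. The map
$a\mapsto V_\zeta^*aV_\zeta$ is a compression of $\rho_{x,y}$, and it lies in $\cu$ by
Lemma \ref{copy}(ii). Hence $\cR_J$ is ample.

Now assume (P), which implies (S). Let $\cu_1,\cu_2$ be open sets containing
$\cR_J$-compressions and let $v_1,v_2$ be the corresponding elements from
Lemma \ref{copy}. Choose $b\in\cn$ with $v_2bv_1\notin J$, and then
$(y,x)\in\supp(v_2bv_1)\setminus\supp J$. With $x'=(bv_1)\cdot x$, the interval $[x,y]$
contains both $[x,v_1\cdot x]$ and $[x',v_2\cdot x']$. By Lemma \ref{copy}, $\rho_{x,y}$ has
a compression in $\cu_1$ and a compression in $\cu_2$.
\end{proof}

\begin{theorem}\label{spectral}
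Let $J$ be a proper closed spectral ideal of a regular subalgebra $A$. The following are
equivalent.
\begin{enumerate}
\item[(i)] $J$ satisfies {\rm(P)}.
\item[(ii)] $J$ is prime.
\item[(iii)] $J$ is primitive.
\item[(iv)] $J$ is the kernel of a strongly dense representation.
\end{enumerate}
Also, $J$ satisfies {\rm(S)} if and only if it is semiprime, and if and only if it is an
intersection of kernels of strongly dense representations.
\end{theorem}

\begin{proof}
Lemma \ref{trans} shows that (iv) implies (iii), and the implications from (iii) to (ii)
and from (ii) to (i) are elementary. By Lemma \ref{interval}, $J$ is the null space of the
seminorm $\|\cdot\|_{\cR_J}$. So (i) implies (iv) by Proposition \ref{tower} and
Theorem \ref{limit}(ii). The last statement follows in the same way from
Theorem \ref{limit}(i).
\end{proof}

\subsection*{Algebras in which every ideal is spectral}

We pause to recall the facts that we need about diagonals. An abelian subalgebra $D$ as
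above is a {\em Cartan subalgebra} if it is maximal abelian and is the range of a faithful
conditional expectation. In that case the characters of $D$ with a unique state extension
are dense in the spectrum of $D$ \cite{ren}. If every character extends uniquely then $D$
is a {\em C*-diagonal} \cite{kum}. The canonical masa of an AF C*-algebra is an example, and
the regular limit algebras are the closed subalgebras which contain such a masa.

For a C*-diagonal, $X$ is the spectrum of $D$, and $C$ is the reduced C*-algebra of a twist
over an \'etale equivalence relation $G\subseteq X\times X$. Each $a\in C$ is a continuous
section over $G$, and $\supp a$ is the set where this section is nonzero. The spectral
theorem for bimodules of Muhly, Qiu and Solel \cite{mqs} states that if $C$ is nuclear then
each closed $D$-bimodule $M$ consists of all the elements supported in the open set
$\supp M$.

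For nonabelian $D$ we use the following lemma. Related statements are in \cite{dp} for
C*-diagonals and in \cite{cs} for crossed products of simple algebras.

\begin{lemma}\label{local}
Suppose that every pure state of $D$ has a unique state extension to $C$. If $M$ is a closed
$D$-bimodule and $v$ is a normaliser with $\supp v\subseteq\supp M$, then $v\in M$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and a faithful nondegenerate representation of $C$ on a space $K$. For each $x$
with $vE_x\ne0$ choose a unit vector $\xi\in\ch_x$ with $v\xi\ne0$. By Lemma \ref{gold} there
is $a_x\in M$ with $\ip{a_x\xi}{v\xi}=1$. By Lemma \ref{peak} there is a positive $d_x\in D$
with $d_x\xi=\xi$ and
\begin{equation}\label{num}
|\ip{(v^*a_x-1)\zeta}{\zeta}|\le\eps\|\zeta\|^2\qquad(\zeta\in d_xK).
\end{equation}
By hypothesis every irreducible representation of $D$ occurs on some $\ch_x$. One which
annihilates all the $d_x$ therefore annihilates $|v|$, and so $|v|$ lies in the closed ideal
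of $D$ that they generate.

Choose a finite sum $c=\sum c_jd_{x_j}b_j$, with $b_j,c_j\in D$, such that
$\|\,|v|-c\|<\eps$. For $\delta>0$ put
\[
h=\sum b_j^*d_{x_j}^2b_j,\qquad s_j=d_{x_j}b_j(h+\delta)^{-1/2},\qquad
e=\sum s_j^*s_j=h(h+\delta)^{-1}.
\]
Since $c^*c$ is dominated by a multiple of $h$, we have $\|c(1-e)\|<\eps$ for small $\delta$,
and then $\|v-ve\|<2\eps$. By (\ref{num}) the element $\sum s_j^*v^*a_{x_j}s_j-e$ has
numerical radius at most $\eps$, and so norm at most $2\eps$. Hence
$\sum(vs_j^*v^*)a_{x_j}s_j$, which belongs to $M$, is within $2\eps\|v\|+2\eps$ of $v$.
\end{proof}

Let $\alpha$ be an action of a countable group $\Gamma$ on a separable C*-algebra $B$, and take
$D=B$ and $C=B\rtimes_r\Gamma$. The elements $bu_g$ are normalisers. Let $p$ be the support of a
pure state of $B$ whose class in the spectrum $\widehat B$ has trivial stabiliser. For $g\ne1$
the projections $p$ and $\alpha_g(p)$ are centrally orthogonal in $B^{**}$, and so
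$pbu_gp=pb\alpha_g(p)u_g=0$. Thus $pCp=\IC p$ and $p$ is a point.

\begin{proposition}\label{synth}
Suppose that either
\begin{enumerate}
\item[(a)] $D$ is a C*-diagonal in a separable nuclear C*-algebra $C$, or
\item[(b)] $D=B$ is separable and $C=B\rtimes\Gamma$, where $\Gamma$ is a countable amenable
group which acts freely on $\widehat B$.
\end{enumerate}
Then every closed algebra between $D$ and $C$ is a regular subalgebra, and all of its closed
ideals are spectral.
\end{proposition}

\begin{proof}
It is enough to show that a closed $D$-bimodule $M$ contains every element supported in
$\supp M$, and is the closed span of its normalisers.

In case (a) the first assertion is the theorem of \cite{mqs}. The normalisers supported in
$\supp M$ have a closed span which is a bimodule with the same support as $M$. By the same
theorem this bimodule is $M$.

In case (b) every pure state of $B$ extends uniquely and $X=\widehat B$. The element $bu_g$
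maps $\ch_x$ into $\ch_{gx}$. Let $a\in C$ have Fourier series $\sum a_gu_g$. By freeness
$E_{gx}aE_x=E_{gx}a_gu_gE_x$, first for finite sums and then, by continuity, for all $a$. Hence
$\supp(a_gu_g)\subseteq\supp a$. If $\supp a\subseteq\supp M$, then Lemma \ref{local} shows that
each $a_gu_g$ lies in $M$. Since $\Gamma$ is amenable, the Fej\'er means along a F{\o}lner
sequence converge to $a$, and so $a$ is in the closed span of these normalisers.
\end{proof}

To describe the radical, define closed ideals $R_\beta$ of $A$ for all ordinals $\beta$ as
follows. Let $R_0=0$. Let $R_{\beta+1}$ be generated by $R_\beta$ and the normalisers $v\in A$
with $vAv\subseteq R_\beta$. At limit ordinals take the closed union. By separability the chain
is constant from some countable ordinal onwards, with value $R_\infty$ say. We can now state the
main result.

\begin{theorem}\label{main}
Let $D\subseteq C$ be as in {\rm(a)} or {\rm(b)} of Proposition \ref{synth} and let $A$ be any
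closed algebra with $D\subseteq A\subseteq C$. In particular $A$ may be any regular limit
algebra. Then
\begin{enumerate}
\item[(i)] every closed prime ideal of $A$ is primitive, and is the kernel of a strongly dense
representation;
\item[(ii)] every closed semiprime ideal of $A$ is an intersection of primitive ideals;
\item[(iii)] the Jacobson radical of $A$ is $R_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cn$ consist of all the normalisers in $A$. Parts (i) and (ii) follow from
Proposition \ref{synth} and Theorem \ref{spectral}. A primitive ideal is closed and prime, so by
transfinite induction it contains each $R_\beta$. On the other hand $R_\infty$ satisfies (S), and
so it is the intersection of the primitive ideals which contain it.
\end{proof}

The theorem also covers the limit algebras of \cite{lp}, whose connecting maps need not be
star-extendible and whose diagonals need not be maximal abelian in the C*-envelope.

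\begin{corollary}
Let $A$ be the limit of a system of digraph algebras $A(G_k)$, with fixed matrix units, under
contractive homomorphisms $\phi_k$ which preserve the diagonals and take matrix units to
orthogonal sums of matrix units. Then {\rm(i)} and {\rm(ii)} of Theorem \ref{main} hold for $A$.
\end{corollary}

\begin{proof}
Both statements pass to quotients, so it suffices to show that $A$ is a complete quotient of a
regular limit algebra. By \cite[Theorem 5]{lp}, $\phi_k$ is a direct sum of maps, the $i$th of
which compresses to a set $Q_i$ of vertices of $G_k$ and identifies it with a set $P_i$ of
vertices of $G_{k+1}$. The sets $P_i$ are disjoint. Each summand is multiplicative, and so $Q_i$
is convex, meaning that no directed path leaves it and returns. By allowing an empty $Q_i$ we may
assume that there is at least one summand.

Put $G_1'=G_1$ and suppose that $G_k$ is a full convex subgraph of a reflexive transitive digraph
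$G_k'$. For each $i$ attach a copy of $G_k'$ to $G_{k+1}$ by identifying $Q_i$ with $P_i$, and let
$G_{k+1}'$ be the transitive closure of the result. A path which leaves $G_{k+1}$ and returns would
contradict the convexity of some $Q_i$ in $G_k'$. Thus $G_{k+1}$ is full and convex in $G_{k+1}'$.

The copies of $G_k'$ are disjoint, and so they define a regular star-extendible embedding
$\phi_k':A(G_k')\to A(G_{k+1}')$. The compressions $\kappa_k:A(G_k')\to A(G_k)$ are homomorphisms
with $\kappa_{k+1}\phi_k'=\phi_k\kappa_k$. Each of them maps the unit ball onto the unit ball at
every matrix level. The induced homomorphism between the limits therefore maps each of these
balls onto a dense subset of the corresponding ball, and it is a complete quotient map.
\end{proof}

For the zero ideal no amenability is needed, and freeness can be weakened. An action is
{\em topologically free} if the classes with trivial stabiliser are dense in $\widehat B$.

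\begin{corollary}\label{zero}
Let $D$ be a Cartan subalgebra of a separable C*-algebra $C$, or let $D=B$ and
$C=B\rtimes_r\Gamma$ for a topologically free action of a countable group on a separable
C*-algebra. A regular subalgebra is primitive if and only if it is prime, and it is semisimple
if and only if it is semiprime.
\end{corollary}

\begin{proof}
In both cases $D$ acts faithfully on $\ch$ and there is a faithful conditional expectation
$\Phi:C\to D$. For a unit vector $\xi\in\ch_x$, uniqueness of extension gives
$\omega_\xi=\omega_\xi\circ\Phi$. So if $a$ acts as zero on $\ch$ then so does $\Phi(a^*a)$, and
$a=0$. Thus the zero ideal is spectral and Theorem \ref{spectral} applies.
\end{proof}

\begin{example}\label{ex}
We give a triangular AF algebra $A$ with a closed prime ideal $J$ such that no irreducible
representation of $A/J$ on a Hilbert space is isometric. Thus ``completely contractive'' is the
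most that can be asked of the representation of $A/J$ in Theorem \ref{main}.

Let $\Omega=\{0,1\}^{\mathbb N}$ and let $C=M_3\otimes M_{2^\infty}$, with its canonical masa $D$,
so that $X=\{0,1,2\}\times\Omega$. Let $o=(1,1,\dots)$ and let $\Omega_k$ be the set of sequences
whose first zero is in position $k$. Let $t_k\in M_{2^\infty}$ be the matrix unit which changes
the initial word $1^{k-1}0$ to $0^{k-1}1$. Together these implement the odometer $\tau$ on
$\Omega\setminus\{o\}$. Put $i_k=1$ for $k$ odd and $i_k=2$ for $k$ even. Let $\cn$ be the
semigroup generated by $D$ and
\[
e_{10}\otimes1,\qquad e_{20}\otimes1,\qquad e_{0i_k}\otimes t_k\quad(k\ge1),
\]
and let $A$ be its closed span. The order on $X$ is generated by the edges
\[
(0,s)\to(1,s),\qquad(0,s)\to(2,s),\qquad(i_k,s)\to(0,\tau s)\quad(s\in\Omega_k).
\]
There are no directed cycles, so $A$ is triangular. Call the vertices $(3-i_k,s)$, for
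$s\in\Omega_k$, {\em dead ends}. Let $J$ be the closed ideal generated by the functions in $D$
which vanish off the dead ends. Then $\supp J$ corresponds to the paths which finish at a dead end.

We check (P). Fix $s_0$ whose forward orbit misses $o$, and consider the infinite path from
$(0,s_0)$ which avoids the dead ends. An element $v\in\cn\setminus J$ moves some vertex along a
finite path which does not finish at a dead end. Each neighbourhood of $o$ contains sets
$\Omega_k$ of both parities, so by moving the initial vertex slightly we may also arrange that the
path does not finish over $o$. These two properties then hold for an open set of initial vertices.
Forward orbits of the odometer are dense, and so such paths for $v$ occur arbitrarily far along
the infinite path. In particular a path for $v_1$ is followed later by a path for $v_2$, which
gives (P). Thus $J$ is prime.

Let $b=(e_{10}+e_{20})\otimes1$. Compression to the three vertices over $o$ annihilates $J$, and
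so $\|b+J\|=\sqrt2$.

Now let $\pi$ be a contractive, topologically irreducible Hilbert space representation of $A$ with
kernel $J$, and let $F$ be the spectral measure of $\pi|_D$. For $j=1,2$ the range of
$F(\{(j,o)\})$ is annihilated by all the displayed generators, and so it is invariant. It is not
the whole space, since $\pi(e_{00}\otimes1)\neq0$, and therefore it is zero. The dead ends also
have measure zero. Writing $U_j=\bigcup\{\Omega_k:i_k=j\}$ we obtain
\[
\pi(e_{j0}\otimes1)=F(\{j\}\times U_j)\,\pi(e_{j0}\otimes1)\,F(\{0\}\times U_j).
\]
As $U_1$ and $U_2$ are disjoint, $\|\pi(b)\|\le1$.
\end{example}

\subsection*{Final remarks}

Conditions (P) and (S) are easy to read off for semicrossed products. Let the action of $\Gamma$
on $B$ be as in Corollary \ref{zero}, let $\Sigma$ be any submonoid of $\Gamma$, and let $A$ be the
closed span of $\cn=\{bu_s:b\in B,\ s\in\Sigma\}$. We have
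\[
(u_tb_2)(cu_g)(b_1u_s)=u_t\,b_2\,c\,\alpha_g(b_1)\,u_{gs}.
\]
Hence $A$ is primitive if and only if, for all nonzero closed ideals $I_1,I_2$ of $B$, there is
$g\in\Sigma$ with $\alpha_g(I_1)\cap I_2\neq0$. It is semisimple if and only if, for each nonzero
closed ideal $I$ and each $s\in\Sigma$, there is $g\in\Sigma$ with $\alpha_{gs}(I)\cap I\ne0$.

For a single homeomorphism $\tau$ of a second countable locally compact Hausdorff space $Y$ no
freeness need be assumed. The semicrossed product $C_0(Y)\times_\tau\mathbb Z_+$ is primitive if
and only if $Y$ is infinite and, for all nonempty open sets $U$ and $V$, some $\tau^n(U)$ with
$n\ge0$ meets $V$. Indeed this transitivity is necessary by the computation above, and if $Y$ is
finite then some power of the generating unitary is a nonscalar central element. Conversely,
suppose that $\tau$ is transitive in this sense. If the fixed point set of some $\tau^n$, $n\ge1$,
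has interior, then it is dense, so that $\tau^n$ is the identity and $Y$ is one finite orbit. Thus
for infinite $Y$ the aperiodic points are dense, by Baire's theorem, and the criterion above
applies. For free systems, Peters \cite{pet} had determined the closed ideals and constructed a
class of irreducible Banach modules.

Neither separability nor the spectral condition can be omitted from Theorem \ref{spectral}. The
case $D=A=C$ is Dixmier's theorem, which fails for nonseparable algebras by Weaver's example
\cite{wea}. If $\tau$ has a fixed point then the disc algebra is a quotient of
$C_0(Y)\times_\tau\mathbb Z_+$, and the kernel is a closed prime ideal which is not primitive. In
particular ``C*-diagonal'' cannot be replaced by ``Cartan subalgebra'' in Theorem \ref{main}. We do
not know whether nuclearity can be omitted there. It was used only to ensure that the algebra is
regular and its ideals are spectral.

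\end{document}
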